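\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ks}{\operatorname{ks}}

\title{Simply connected singular dihedral covers of the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We study $p$-fold irregular dihedral covers $Y\to S^4$ whose branching set is an embedded oriented surface of genus $g$ with $m\geq 1$ cone singularities. We determine which simply connected topological four-manifolds $Y$ occur, and with which $g$ and $m$. The answer is complete for $p=3$ and leaves finitely many manifolds undecided for each larger $p$. In particular, $Y$ is a three-fold cover of this kind if and only if its Kirby--Siebenmann invariant vanishes and $b_2(Y)=2+2g-m$. If $Y$ is smooth and can be built without 1-handles, we obtain infinitely many smooth three-fold covers for every such $g$ and $m$.

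The main tool is a method for performing a clasper surgery on a single sheet of a dihedral cover.
\end{abstract}
\maketitle

\section{Introduction}

Which simply connected four-manifolds are dihedral covers of $S^4$, and how simple can the branching set be? Cahn and Kjuchukova~\cite{CK} considered this question for manifolds homotopy equivalent to $\CP^2$, with branching set an oriented surface of genus $g$ having $m$ cone singularities. Their Theorem~1 states that the degree must be three and that $g=\frac{m-1}{2}$. It also provides infinitely many covers $\CP^2\to S^4$ with $g=0$ and $m=1$. We extend the necessary condition and the construction to general simply connected four-manifolds.

Throughout, $p=2n+1$ is an odd prime and $D_p$ is the dihedral group of order $2p$, acting on $\Z/p$ by the maps $i\mapsto \pm i+k$. The covers we consider are those of~\cite{CK,Kju}.

\begin{defn}\label{cover}
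Let $B\subset S^4$ be a closed connected oriented surface of genus $g$, locally flat except at $m$ points, near each of which $(S^4,B)$ is the cone on a knot in $S^3$. Let $\rho:\pi_1(S^4-B)\twoheadrightarrow D_p$ send meridians to reflections, and let $f:Y\to S^4$ be the branched cover determined by the action on $\Z/p$. Suppose that the cover of each of the $m$ knots is $S^3$, so that $Y$ is a manifold and each singular point has one preimage. We call $f$ a $p$-fold {\it singular dihedral cover of type $(g,m)$}. It is {\it smooth} if $Y$ is smooth and $f$ is a smooth branched cover away from the singular points.
\end{defn}

Set $\zeta=e^{2\pi i/p}$ and $\OO=\OO_p=\Z[\zeta+\zeta^{-1}]$, a ring of rank $n$ over $\Z$. We write $Q_Y$ for the intersection form of $Y$ and $\ks(Y)$ for its Kirby--Siebenmann invariant.

\begin{defn}
The form $Q_Y$ has {\it real multiplication by $\OO_p$ of rank $r$} if $H_2(Y;\Z)$ can be made into a free $\OO_p$-module of rank $r$ so that $Q_Y(ax,y)=Q_Y(x,ay)$ for all $a\in\OO_p$ and all $x,y$.
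\end{defn}

\begin{thm}\label{main}
Let $Y$ be a closed oriented simply connected topological four-manifold, let $g\geq0$ and $m\geq1$, and put $r=2+2g-m$.
\begin{enumerate}
\item If $Y$ is a $p$-fold singular dihedral cover of $S^4$ of type $(g,m)$, then $\ks(Y)=0$ and $Q_Y$ has real multiplication by $\OO_p$ of rank $r$.
\item The converse holds if $p=3$ or $r>p$.
\end{enumerate}
\end{thm}

Since $b_2(Y)=nr$, the hypothesis $r>p$ leaves out only finitely many homeomorphism types for each $p\geq5$. For $p=3$ we have $\OO_3=\Z$, and the theorem reads as follows.

\begin{cor}\label{three}
Let $g\geq 0$ and $m\geq1$. A closed oriented simply connected topological four-manifold $Y$ is a three-fold singular dihedral cover of $S^4$ of type $(g,m)$ if and only if $\ks(Y)=0$ and $b_2(Y)=2+2g-m$.
\end{cor}

Thus every closed smooth simply connected four-manifold is homeomorphic to such a cover, with one singular point if $b_2$ is odd and two if $b_2$ is even. So is the non-smoothable manifold with form $E_8\oplus E_8$. On the other hand, the fake $\CP^2$ is never a singular dihedral cover of $S^4$, which rules out a possibility raised in~\cite[Section 1]{CK}.

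In the absence of 1-handles we can also prescribe the smooth structure.

\begin{thm}\label{smooth}
Let $Y$ be a closed connected oriented smooth four-manifold which has a handle decomposition without 1-handles. Let $g\geq0$ and $m\geq1$ satisfy $b_2(Y)=2+2g-m$. Then there are infinitely many smooth three-fold singular dihedral covers $Y\to S^4$ of type $(g,m)$, no two of which have a singularity type in common.
\end{thm}

For $Y=\CP^2$, this realizes every pair $(g,m)$ allowed by~\cite[Theorem 1]{CK}, although we do not claim that the singularities are two-bridge. If we give up orientability of the branching set, one singular point is enough.

\begin{cor}\label{one}
Let $Y$ be a closed simply connected topological four-manifold with $\ks(Y)=0$ and $b_2(Y)>0$. Then $Y$ is an irregular three-fold cover of $S^4$ branched along a connected embedded surface which is locally flat except for one cone on a knot. If $Y$ is smooth and has a handle decomposition without 1-handles, the cover can be chosen smooth.
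\end{cor}

Let us compare these statements with earlier work. In degree at least four, every closed oriented smooth four-manifold is a simple cover of $S^4$~\cite{Pie,IP}. See~\cite{BPZ} for other bases, and~\cite{PZ} for topological manifolds, where the branching set is allowed to be wild. Kjuchukova~\cite{Kju} constructed simply connected dihedral covers from two-bridge slice singularities, and covers $\#^{2g+1}\CP^2\to S^4$ of type $(g,1)$ appear in~\cite{CK2}. Conway and Galvin~\cite{CG} recently obtained non-smoothable definite manifolds as double covers of $S^4$ branched along non-orientable surfaces.

The closest result is that of Blair, Cahn, Kjuchukova and Meier~\cite{BCKM}. They show that a smooth manifold without 1-handles is a three-fold cover of $S^4$ with one singular point, the cone on a {\it link}. If there are no 3-handles either, two cones on knots suffice. Orientability of the branching set is not controlled. They deduce that a smooth simply connected manifold with $b_2\geq\frac{11}{8}|\sigma|$ is homeomorphic to a three-fold cover. They ask whether the link can be replaced by a knot, and whether every smooth simply connected four-manifold is a three-fold cover with one singular point. For $b_2>0$, Corollary~\ref{one} answers the first question, and it answers the second in the locally flat category. No form of the $11/8$ inequality is needed.

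The difficulty in Theorem~\ref{main}(2) is to find a singularity whose dihedral cover is the three-sphere. By attaching bands, we first build a surface in $B^4$ whose cover has the required intersection form and whose complement has solvable fundamental group. The boundary of this cover is only a homology sphere. We turn it into $S^3$ by clasper surgeries in the base, arranged in the last stage so that all lifts of a clasper but one have no effect. Freedman's embedding theorem extends these surgeries over the four-manifolds.

Two questions are not settled here. Does Theorem~\ref{main}(2) hold for $p\geq5$ and $r\leq p$? We use $r>p$ only to obtain a solvable group. And does Theorem~\ref{smooth} hold for all smooth simply connected four-manifolds?

\section{Two obstructions}\label{necessary}

We begin by expressing real multiplication in terms of matrices. For $i\in\Z/p$ put $e_i=\zeta^i-\zeta^{-i}$. Then $e_1,\dots,e_n$ is a $\Z$-basis of the free rank one module $\Lambda=\OO e_1$. The element $T_k=\zeta^k+\zeta^{-k}$ acts by
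$$T_ke_i=e_{i+k}+e_{i-k},$$
and its matrix in this basis is symmetric. In this way we regard $\OO$ as a ring of symmetric $n\times n$ integer matrices. The elements $T_1,\dots,T_n$ form a $\Z$-basis of $\OO$, and $T_0=2$.

Suppose $Q_Y$ has real multiplication of rank $r$, and identify $H_2(Y)$ with $\Lambda^r$. The Gram matrix of $Q_Y$ commutes with $\OO$, so its $n\times n$ blocks lie in $\operatorname{End}_\OO(\Lambda)=\OO$. Thus $Q_Y$ is represented by a symmetric matrix $A\in GL_r(\OO)$, read as an $nr\times nr$ integer matrix.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Locally flat surfaces have normal bundles~\cite[Section 9.3]{FQ}. Hence $S^4=U\cup_\partial E$, where $U$ is a neighborhood of $B$ made of $m$ balls and a disk bundle. Both $U$ and $f^{-1}(U)$ are smoothable. Additivity of the Kirby--Siebenmann invariant gives $\ks(E)=0$ in $H^4(E,\partial E;\Z/2)$. This class pulls back under the unbranched cover $f^{-1}(E)\to E$, and additivity now gives $\ks(Y)=0$. (For involutions, compare~\cite{KV}.)

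The module structure comes from the operator which gives real multiplication on Jacobians of dihedral covers of curves; see~\cite{Ell}. Let $Z\to S^4$ be the regular $D_p$-cover, so that $Y=Z/s$ for a reflection $s$. Let $t$ be the rotation $i\mapsto i+1$. Replace $E$ by a finite complex homotopy equivalent to it relative to $\partial E$. We may then use finite cell structures lifted from the base, in which $B$ and the singular points are subcomplexes.

The central element $T=t+t^{-1}$ of $\Z[D_p]$ acts on $C_*(Y)=C_*(Z)/(1-s)$. Pullback to $H^2(Z;\mathbb{Q})$ doubles the cup product form of $Y$, and $t$ preserves the cup product form of $Z$. Therefore $T$ is self-adjoint for $Q_Y$.

Let $K_*$ be the kernel of $C_*(Y)\to C_*(S^4)$. The operator $\sum_k t^k$ factors through $C_*(S^4)$, so it annihilates $K_*$. Hence $K_*$ is a complex of $\OO$-modules, with $\zeta+\zeta^{-1}$ acting as $T$. The cells of the base contribute as follows.
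\begin{itemize}
\item A cell outside $B$ contributes the augmentation ideal of $\Z[\Z/p]$. This is isomorphic to $\Z[\zeta]$, which is free of rank two.
\item A non-singular cell of $B$ has lifts $v_0,\dots,v_n$, with $v_{-i}=v_i$ and $Tv_i=v_{i+1}+v_{i-1}$. The differences $d_i=v_i-v_{i-1}$ satisfy $Td_i=d_{i+1}+d_{i-1}$ and $d_0=-d_1$. So the kernel is generated by $d_1$, and it is free of rank one.
\item A singular point contributes zero.
\end{itemize}
In the Grothendieck group of finitely generated $\OO$-modules, we obtain
$$\sum_i(-1)^i[K_i]=\big(2\cdot 2g+(2-2g-m)\big)[\OO]=r[\OO].$$
By the long exact sequence, the only non-zero homology modules of $K_*$ are $H_2=H_2(Y)$ and $H_3=\operatorname{coker}(H_4(Y)\to H_4(S^4))=\OO/(T-2)$. The latter has class zero, so $[H_2(Y)]=r[\OO]$. Since $\OO$ is a Dedekind domain and $H_2(Y)$ is torsion-free, $H_2(Y)$ is free of rank $r$.
\end{proof}

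\begin{ex}
For $1\leq k\leq n$, the matrix $T_k$ has one non-zero diagonal entry, a $-1$ in the position $i$ with $2i\equiv\pm k$. So if $Q_Y$ is even, the diagonal entries of $A$ lie in $2\OO$. Then $A$ is alternating and invertible modulo $2$, and $r$ is even. It follows that neither $S^2\times S^2$ nor the $K3$ surface is a five-fold singular dihedral cover of $S^4$, although their Euler characteristics allow it.

By contrast, $E_8$ has a fixed-point-free isometry $\phi$ of order five, and $\phi+\phi^{-1}$ defines real multiplication by the principal ideal domain $\OO_5$. By Theorem~\ref{main}(2), the manifold with form $E_8\oplus E_8$ is a five-fold cover of type $(4,2)$.
\end{ex}

\section{Colored bands and their lifts}\label{bands}

\subsection{Colors and sheets}
The reflection $i\mapsto 2c-i$ is said to have {\it color} $c$. A {\it colored link} in a closed oriented three-manifold $N$ is a link $K$ with a surjection $\rho:\pi_1(N-K)\to D_p$ sending meridians to reflections. Let $f:M\to N$ be the associated $p$-fold cover. The sheets over a simply connected subset of $N-K$ are labeled by $\Z/p$, uniquely up to the action of $D_p$. Near a strand of color $c$, sheet $c$ contains the index one lift of $K$, and the other sheets are joined in pairs. We will use the following observation twice.

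\begin{itemize}
\item[$(*)$] Suppose an arc in $M-f^{-1}(K)$ lies on sheet $0$, and we push it once across the index one lift of $K$. Its image changes by a meridian of color $0$. So the labeling transported to the far end of the image changes by $i\mapsto-i$.
\end{itemize}

A band $\beta$ attached to $K$ is {\it colored} if the meridians at its two ends have the same color when compared along its core $\gamma$. Label the sheets so that this color is $0$, and let $\gamma_i$ be the lift of $\gamma$ to sheet $i$. For $i\neq0$, the curve
$$\kappa_i(\beta)=\gamma_i\cup-\gamma_{-i}$$
is a knot in $M$, framed by the preimage of $\beta$.

Suppose $K$ bounds a surface $F\subset B^4$ over which the coloring extends, with cover $X$. Attach $\beta$ to $F$ and push it into $B^4$. The effect on $\pi_1(B^4-F)$ is to identify the meridians at the two ends of $\beta$. The effect on $X$ is to attach 2-handles along $\kappa_1(\beta),\dots,\kappa_n(\beta)$. This is the construction of Montesinos~\cite{Mon78}, applied to each pair of sheets $\pm i$.

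A {\it two-color ball} is a ball $\Delta\times I\subset N$, with $\Delta$ a disk, which meets $K$ in two strands $\{z,z'\}\times I$ of different colors $c,c'$. The surface $f^{-1}(\Delta)$ is connected and has Euler characteristic $p-2n=1$. Hence the preimage of a two-color ball is a ball.

Let $x_0,x_1$ be standard meridians of $z,z'$ in $\Delta$, with $\delta=x_0x_1$ the boundary loop. Define meridians $x_i$ for all $i\in\Z$ by $x_ix_{i+1}=\delta$. Then $x_i$ has color $c+i(c'-c)$, and a half twist $\tau$ exchanging $z$ and $z'$ sends $x_i$ to $x_{i+1}$. Let $\eta$ be the arc from $\partial\Delta$ to $z$ along which $x_0$ is based. The next lemma is a version of the Montesinos move~\cite{Mon85}.

\begin{lem}\label{slide}
Suppose a collection of colored bands meets a two-color ball only in one end $\eta\times J$ of one band, where $J\subset I$ is an interval. Let $j$ be an odd multiple of $p$. Replace this end by $\tau^j(\eta)\times J$, which is attached to the other strand. Then the new band is colored, and the framed link formed by all the $\kappa_i$ is unchanged up to isotopy.
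\end{lem}

\begin{proof}
The meridians $x_0$ and $x_j$ have the same color. So the preimages of $\eta$ and $\tau^j(\eta)$ each contain $n$ disjoint properly embedded arcs, and these join the same pairs of boundary points of the disk $f^{-1}(\Delta)$. Two such arc systems in a disk are isotopic relative to the boundary. Take the product of this isotopy with $J$.
\end{proof}

\subsection{Realizing a link by bands}
For $p=3$ the following lemma is essentially contained in~\cite{Mon78}, and we use the same idea to change crossings.

\begin{lem}\label{realize}
Let $f:M\to S^3$ be the cover of a colored link $K$. Let $L_1\cup\dots\cup L_k$ be a framed link in $M$, and let $j_1,\dots,j_k\in\Z/p$ be non-zero. There are disjoint colored bands $\beta_1,\dots,\beta_k$ such that $\kappa_{j_1}(\beta_1)\cup\dots\cup\kappa_{j_k}(\beta_k)$ is isotopic to $L_1\cup\dots\cup L_k$ as a framed link.
\end{lem}

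\begin{proof}
We first realize the homotopy classes. Place the base point of $\Gamma=\pi_1(S^3-K)$ in a two-color ball, with $x_0$ of color $0$. Use the preimage of this ball as the base point of $\Pi=\pi_1(M)$. For $w\in\Gamma$, the lift of $w$ starting on sheet $i$ defines an element $w_i\in\Pi$.

Loops inside the ball realize all of $D_p$, and their lifts are trivial in $\Pi$. Multiplying by such loops on the right and on the left shows that
$$S=\{(w_i)_i : w\in\Gamma\}=\{(w_i)_i: w\in\ker\rho\}$$
and that this subgroup of $\Pi^p$ is invariant under permutation of the coordinates by $D_p$. It projects onto each factor, since any loop in $M$ can be pushed off $f^{-1}(K)$.

Fix $j\neq0$, and consider the normal subgroup $R=\{w_j: w\in\ker\rho,\ w_{-j}=1\}$ of $\Pi$. By Goursat's lemma and the invariance of $S$, there is an automorphism $\theta$ of $\Pi/R$ such that $w_i\equiv\theta(w_{i'})$ for all $w$ whenever $i-i'=\pm2j$. Going back and forth gives $\theta^2=1$, and going around $\Z/p$ gives $\theta^p=1$. So $\theta=1$. As $2j$ generates $\Z/p$, the class of $w_i$ in $\Pi/R$ is independent of $i$, and it defines a surjective homomorphism $\Gamma\to\Pi/R$. This homomorphism kills every meridian, because a meridian of color $c$ has $w_c=1$. Meridians generate $\Gamma$, so $R=\Pi$.

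Given $u\in\Pi$, we may therefore choose $w\in\ker\rho$ with $w_j=u$ and $w_{-j}=1$. Take a band whose core leaves the strand of color $0$, follows $w$, and returns. It is colored, and its lift $\kappa_j$ represents $w_jw_{-j}^{-1}=u$.

We now have bands for which $L'=\bigcup_a\kappa_{j_a}(\beta_a)$ is homotopic to the given link, so the two links differ by crossing changes. Each crossing change takes place in a thin neighborhood of an arc $\omega$ joining two points of $L'$. By general position, $f(\omega)$ is an embedded arc which misses $K$ and meets the bands only at its endpoints. Label the sheets so that $\omega$ lies on sheet $0$. Over the two endpoints, $L'$ occupies sheets $\{0,v\}$ and $\{0,v'\}$, with $v,v'\neq0$. By $(*)$ we may assume $v\neq v'$.

Perform the corresponding crossing change of bands in a neighborhood of $f(\omega)$. On sheet $0$ this is the desired crossing change. Every other sheet contains at most one of the two strands, so there $L'$ changes by an isotopy. Finally, a half twist in $\beta_a$ changes the framing of $\kappa_{j_a}(\beta_a)$ by $\pm1$, which lets us correct the framings.
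\end{proof}

\subsection{The initial surface}\label{initial}
Let $q$ be an odd multiple of $p$, and let $h$ be a monic polynomial of degree $m-1$ with distinct roots in the open unit disk. For large $R$, put
$$F_0=\{y^2=4h(x)^q\}\subset B^4=\{|x|\leq1,\ |y|\leq R\}\subset\mathbb{C}^2.$$
This oriented surface has $\chi(F_0)=3-m$ and $m-1$ singular points, each a cone on the $(2,q)$ torus knot. Its boundary $K_0$ is a closed two-strand braid. It has two components if $m$ is odd and one if $m$ is even.

The group $\pi_1(B^4-F_0)$ is generated by the meridians $x_0,x_1$ in the disk $\{x=1\}$. It is free if $m=1$, and has the single relation $x_0=x_q$ otherwise. So giving $x_i$ the color $i$ defines a surjection to $D_q$, and by reduction one to $D_p$.

The associated $p$-fold cover is the map $(x,z)\mapsto(x,C(z,h(x)^{q/p}))$, where $C$ is the Chebyshev polynomial defined by $C(u+v,uv)=u^p+v^p$. Its total space is a disk bundle over the disk $|x|\leq1$, hence a four-ball. The cover of each $(2,q)$ torus knot is $S^3$, since the base is a union of two two-color balls.

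\section{Covers with prescribed handles or intersection form}

\subsection{Infinite families of smooth covers}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Put $r=b_2(Y)$. Turning the handle decomposition upside down, we build the complement $Y^\circ$ of a ball from one 0-handle, $k$ 1-handles and $k+r$ 2-handles.

Fix a prime $\ell>3$, and take $F_0$ with $p=3$ and $q=3\ell$. Add $k$ split trivial disks, colored arbitrarily modulo $q$. Each disk adds a 1-handle to the three-fold cover, which becomes $\natural^k(S^1\times B^3)$. The boundary link has $k+1$ components if $m$ is even and $k+2$ if $m$ is odd.

We attach the 2-handles one at a time, keeping the surface oriented and colored modulo $q$. By Lemma~\ref{realize}, the next 2-handle is realized by a band $\beta$ which is colored modulo $3$. Let $z$ be one endpoint of its core. Choose a point $z'$ on the boundary link, away from $\beta$. If the link is disconnected, choose $z'$ on a component which does not contain the other end of $\beta$.

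The monodromy is onto $D_q$, so we can join $z$ to $z'$ by an arc along which their colors $c,c'$ differ by a unit modulo $q$. A neighborhood of this arc is a two-color ball. By twisting its product structure about the arc, we can make the strand through $z'$ point in either direction. Apply Lemma~\ref{slide}, choosing this direction so that the new band respects orientations. Choose the exponent $j\equiv3\pmod 6$ so that $c+j(c'-c)$ agrees modulo $\ell$ with the color at the other end of the band. The new band realizes the same 2-handle and is colored modulo $q$.

Each band lowers the number of boundary components by one, unless the boundary is a knot, in which case it raises the number to two. Since $r\geq0$ and $r\equiv m\pmod 2$, we end with a knot $K$. The resulting surface $F$ has no closed components, so it is connected. It is oriented, and
$$\chi(F)=(3-m)+k-(k+r)=1-2g.$$
Its cover is $Y^\circ$, so the cover of $K$ is $S^3$. Coning off gives a smooth cover $Y\to S^4$ of type $(g,m)$.

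Every singularity of this cover has a non-trivial Fox $\ell$-coloring, so its determinant is divisible by $\ell$. To obtain an infinite family, repeat the construction with $\ell$ larger than all the determinants which have already occurred.
\end{proof}

\subsection{Changing the linking matrix}
We return to general $p$ and take $q=p$. Attach colored bands $\beta_1,\dots,\beta_r$ to $F_0$. The cover is obtained from $B^4$ by attaching 2-handles along the knots $\kappa_i(\beta_a)$, $1\leq i\leq n$. Their linking matrix consists of $n\times n$ blocks $A_{ab}$.

\begin{lem}\label{moves}
For any $k,c\in\Z/p$, each of the following changes can be made without altering the other blocks, the ends of the bands, or their compatibility with orientations.
\begin{enumerate}
\item For $a\neq b$, add $T_k$ or $-T_k$ to $A_{ab}$ and $A_{ba}$, by a crossing change between $\beta_a$ and $\beta_b$.
\item Add $2T_k$ or $-2T_k$ to $A_{aa}$, by a crossing change of $\beta_a$ with itself.
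\item Insert $x^{\pm2}$ into the core of $\beta_a$, where $x$ is any meridian of color $c$. This changes $A_{aa}$ by $\pm(T_{2c}+2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose a local move adds $L_{ij}$ to the linking of the $i$-th lift of one strand with the push-off of the $j$-th lift of another, or the same, strand. Since $\kappa_i=\gamma_i\cup-\gamma_{-i}$, the $(i,j)$ entry of the block changes by
$$L_{ij}-L_{i,-j}-L_{-i,j}+L_{-i,-j}.$$
If $L$ is the permutation matrix of $i\mapsto\epsilon i+k$, with $\epsilon=\pm1$, this change is $\epsilon T_k$.

For (1) and (2), push a finger of one band along a path, and clasp the other band with either sign. As $\rho$ is onto, we can choose the path so that sheet $i$ of the first strand meets sheet $i+k$ of the second. A clasp of a band with itself is counted twice, once for each strand.

For (3), push a finger next to $K_0$ and wind its tip twice around $K_0$. Up to reflection, the local model is the path $e^{4\pi it}$, $0\leq t\leq1$, in a normal disk of $K_0$, with constant framing vector. Its lifts to a double cover are $\pm e^{2\pi it}$, with framing vectors proportional to $e^{-2\pi it}$. So the two lifts link once, and each framing drops by one. On sheet $c$ nothing changes. Thus $L$ is the permutation matrix of $i\mapsto2c-i$ minus the identity, and the block changes by $-T_{2c}-T_0$.
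\end{proof}

\subsection{Realizing the intersection form}
We write $\mu\in\Z/2$ for the Rokhlin invariant of a homology sphere.

\begin{prop}\label{form}
Let $r=2+2g-m>p$, with $m\geq1$. Suppose $\ks(Y)=0$ and $Q_Y$ has real multiplication of rank $r$. One can attach $r$ colored bands to $F_0$ to obtain a connected oriented surface $F\subset B^4$ of genus $g$, bounded by a knot $K$, such that:
\begin{enumerate}
\item the cover $X$ is simply connected, with intersection form $Q_Y$;
\item $\pi=\pi_1(B^4-F)$ is solvable, and $\pi_1(S^3-K)\to\pi$ is onto;
\item $\mu(\partial X)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Represent $Q_Y$ by a symmetric matrix $A$ over $\OO$. The ring $\OO/2$ is a product of finite fields, so squaring is an automorphism of it. Hence $v\mapsto v^tAv$ is, modulo $2$, the square of a linear functional. Elementary operations over $\OO/2$ make this functional vanish on all basis vectors but the last, and these operations lift to $\OO$. We may therefore assume that $A_{aa}\in2\OO$ for $a<r$.

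{\it The surface.} We work near a two-color ball containing the meridians $x_i$ of Section~\ref{initial}. If $m$ is odd, attach a trivial band to the strand of color $0$, and move one of its ends by Lemma~\ref{slide} with $j=p$. This band respects orientations, joins the two components of $K_0$, and imposes the relation $x_0=x_p$. Its block is zero.

An even number of bands remains to be attached, and this number is at least $p+1$. Attach them to the strand of color $0$ in small pairs, each consisting of two untwisted trivial bands with interlaced ends. The boundary is now a knot, and the surface is connected and oriented, with Euler characteristic $3-m-r=1-2g$. Each pair lies in a ball whose preimage consists of a ball and $n$ copies of the same double cover. So all blocks are integer multiples of the identity, and the diagonal blocks are zero. We number the bands so that $\beta_r$ is one of the small bands.

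{\it The group.} Choose $2n=p-1$ small bands other than $\beta_r$. By Lemma~\ref{moves}(3), insert into their cores the words
$$w_k=[x_0^2,x_k^2]\qquad\text{and}\qquad w_k'=[x_{-1}^2,x_{k-1}^2],\qquad 1\leq k\leq n,$$
one word in each band. In each word the squares occur in pairs of the same color, so the diagonal blocks lie in $2\OO$. These bands make $x_0$ commute with $w_k$ and $w_k'$ in $\pi$.

The group $\pi$ is generated by $x_0$ and $x_1$, which are represented by loops in $S^3-K$. The relation $x_0=x_p$ holds for either parity of $m$, and it implies $x_{i+p}=x_i$ for all $i$. Since $\delta^{-1}x_i\delta=x_{i+2}$, the shift $x_i\mapsto x_{i+1}$ is conjugation by $\delta^{n+1}$. Applying it to $[x_0,w_k']=1$ gives $[x_1,w_k]=1$. So each $w_k$ is central.

Let $P$ be the subgroup generated by the $x_i^2$. Every commutator of two of these generators is trivial or conjugate to some $w_k^{\pm1}$, so $P$ is nilpotent. The normalizer of $P$ contains $\delta$, and $x_i=(\delta x_{i+1}^{-2})x_{i+1}$. Hence for each $i$ we have $x_0=\nu_ix_i$ with $\nu_i$ in the normalizer, and
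$$x_0x_i^2x_0^{-1}=\nu_ix_i^2\nu_i^{-1}\in P.$$
As $x_0^2\in P$, it follows that $x_0$ normalizes $P$. So $P$ is normal in $\pi=\langle x_0,\delta\rangle$. The quotient is generated by two involutions, so $\pi$ is solvable. The remaining steps preserve all the relations used in this argument.

{\it The form.} The $T_{2c}$ span $\OO/2$. So by Lemma~\ref{moves}(3) we can make the last diagonal block congruent to $A_{rr}$ modulo $2\OO$. All blocks now lie in $\OO$, and the diagonal ones are correct modulo $2\OO$. By Lemma~\ref{moves}(1) and (2), we can make the linking matrix equal to $A$.

{\it The Rokhlin invariant.} If $Q_Y$ is even, then $\mu(\partial X)\equiv\sigma(Y)/8\equiv\ks(Y)=0$. Otherwise the characteristic sublink $C$ of the attaching link is non-empty, and by~\cite[Appendix C]{KM}
$$\mu(\partial X)\equiv\tfrac18\big(\sigma(X)-C\cdot C\big)+\operatorname{Arf}(C)\pmod 2.$$
It suffices to show that we can change $\operatorname{Arf}(C)$. Recall that a delta move, that is, a band sum of three strands with the Borromean rings, preserves linking numbers and becomes an isotopy when one strand is deleted. It changes the Arf invariant of a knot~\cite{MN}, and hence of a proper link.

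Choose a band $\beta$ with a lift in $C$. Put $\epsilon(i)=1$ if $i\neq0$ and $\kappa_i(\beta)\subset C$, and $\epsilon(i)=0$ otherwise. Then $\epsilon(-i)=\epsilon(i)$, and $\epsilon(c)=1$ for some $c$. By an isotopy, bring three segments of $\beta$ into a small ball so that the $i$-th lift of this ball contains their lifts numbered $i$, $i$ and $i+2c$. Perform a delta move on these segments. The linking matrix and the homotopy classes of the cores are unchanged. The number of delta moves performed on $C$ is
$$\sum_{i\in\Z/p}\epsilon(i)\,\epsilon(i+2c).$$
The involution $i\mapsto-2c-i$ preserves the summand, and its only fixed point contributes $\epsilon(-c)\epsilon(c)=1$. So the sum is odd.
\end{proof}

\section{Proof of Theorem~\ref{main} and clasper surgery in a dihedral cover}

\subsection{Review of claspers}
We use the graph claspers of Goussarov and Habiro~\cite{GGP,Hab}. A clasper $G$ in a three-manifold $M$ is a surface modeled on a uni-trivalent graph. It has a disk (a {\it node}) for each trivalent vertex, an annulus (a {\it leaf}) for each univalent vertex, and a strip for each edge. Its {\it degree} is the number of nodes. It determines a surgery $M_G$ supported in a regular neighborhood of $G$. A {\it tree} is a clasper modeled on a tree; a tree of degree $d$ has $d+2$ leaves. Surgeries on connected claspers of degree $d$ generate the {\it $Y_d$-equivalence} relation, which we denote by $\sim_d$.

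We need the following facts. For (C1)--(C3) see~\cite[Sections 2 and 3]{Hab} and~\cite{CT}. Statement (C3) results from repeatedly replacing a node and two adjacent leaves by a single leaf bounding a genus one surface.
\begin{itemize}
\item[(C1)] Cutting an edge and inserting a Hopf link of two small leaves does not change the surgery.
\item[(C2)] Suppose a leaf of a tree $G$ is a collar of the boundary of a disk which is otherwise disjoint from $G$. Then $M_G\cong M$, by a homeomorphism which is the identity outside a neighborhood of $G$ and the disk.
\item[(C3)] Let $G$ be a tree of degree at least two, with regular neighborhood $H$, and let $l_1,l_2$ be leaves adjacent to the same node. Surgery on $G$ is equivalent in $H$ to surgery on a framed link $c_1\cup c_2$, where each $c_i$ bounds a genus one surface $S_i\subset H$ which induces its framing. The group $\pi_1(S_1)$ is generated by curves freely homotopic to $l_1$ and $l_2$. The curve $c_2$ meets $S_1$ transversely in one point, and is an iterated commutator of all the other leaves.
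\item[(C4)] The relation $\sim_{d+1}$ implies $\sim_d$. If $M\sim_dM'$, then $M'$ is obtained from $M$ by a sequence of surgeries on trees of degree $d$. See~\cite[Section 5]{HM}.
\item[(C5)] A homology sphere $M$ satisfies $M\sim_2S^3$ if and only if $\mu(M)=0$. See~\cite{Hab,MM}.
\item[(C6)] For $d\geq2$, the homology spheres $M\sim_dS^3$, taken modulo $\sim_{d+1}$, form an abelian group $\mathcal{Y}_d$ under connected sum. It is generated by the classes $[\Theta]$ of the manifolds $S^3_\Theta$, where $\Theta$ is a connected oriented clasper of degree $d$ without leaves. The class $[\Theta]$ is independent of the embedding of $\Theta$, and reversing the cyclic order at a node changes its sign. This is the surjectivity of the surgery map for homology cylinders over the disk~\cite[Section 8.5]{Hab}; see also~\cite[Section 2]{NSS}.
\end{itemize}

\subsection{Extending a surgery over the four-manifold}
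It is convenient to let the base vary.

\begin{defn}
Let $V$ be a compact contractible oriented topological four-manifold with boundary $N$. Let $F\subset V$ be a connected properly embedded surface, bounded by a knot $K$ and locally flat apart from finitely many interior cone points. Let $f:X\to V$ be a $p$-fold dihedral cover branched along $F$, with singularities as in Definition~\ref{cover}, and put $M=\partial X$. We call $f$ a {\it filling} of $(N,M)$ if $X$ is simply connected with unimodular intersection form, the group $\pi=\pi_1(V-F)$ is solvable, and $\pi_1(N-K)\to\pi$ is onto.
\end{defn}

For a filling, both $N$ and $M$ are homology spheres.

\begin{lem}\label{null}
In a filling, any knot in $N-K$ can be made null-homotopic in $V-F$ by finitely many finger moves across $K$. Likewise, any knot in $M-f^{-1}(K)$ can be made null-homotopic in $X-f^{-1}(F)$ by finger moves across $f^{-1}(K)$. The fingers can be chosen to avoid any given graph.
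\end{lem}

\begin{proof}
Since $X$ is a simply connected manifold, $\pi_1(X-f^{-1}(F))$ is normally generated by meridians. Each component of the preimage of the non-singular part of $F$ reaches $M$, so meridians of $f^{-1}(K)$ suffice. Moreover, $\pi_1(M-f^{-1}(K))$ maps onto $\pi_1(X-f^{-1}(F))$, because these groups are the stabilizers of a sheet in $\pi_1(N-K)$ and in $\pi$. So every element is a product of meridians of $f^{-1}(K)$ based along paths in $M$, and each factor can be cancelled by a finger move. The same argument applies in $V$.
\end{proof}

We use the sphere embedding theorem of Freedman and Quinn~\cite{FQ} in the following form~\cite[Theorem B]{PRT}. Let $W$ be a connected oriented topological four-manifold, possibly non-compact, with solvable fundamental group and equivariant intersection form $\lambda$. Suppose $a,b\in\pi_2(W)$ satisfy $\lambda(a,a)=0$, $\lambda(a,b)=1$ and $w_2(b)=0$. Then $a$ is represented by a locally flat embedded sphere with trivial normal bundle, and $b$ by an immersed sphere which meets it transversely in one point.

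\begin{lem}\label{extend}
Let $f:X\to V$ be a filling of $(N,M)$. Let $G\subset N-K$ be a tree of degree at least two whose leaves lie in $\ker\rho$. Suppose that three of its leaves, two of which are adjacent to the same node, are null-homotopic in $V-F$. Then there is a filling of $(N_G,M_{f^{-1}(G)})$ with the same intersection form, whose branching set is homeomorphic to $F$ and has the same interior singularities.
\end{lem}

\begin{proof}
Apply (C3) to the two adjacent null-homotopic leaves. The curve $c_1$ is null-homotopic in $V-F$. So is $c_2$, since one entry of the iterated commutator is trivial. Attach 2-handles to $V$ along $c_1$ and $c_2$, and call the result $V^+$. Then $W=V^+-F$ has fundamental group $\pi$. The cover extends to $X^+\to V^+$, where $X^+$ is $X$ with $2p$ 2-handles attached. The cover is trivial over $H$, so $\partial V^+=N_G$ and $\partial X^+=M_{f^{-1}(G)}$. Loops in $N-K$ can be pushed off $c_1\cup c_2$, so $\pi_1(N_G-K)\to\pi$ is onto.

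The union of $S_1$ and the core of the first handle is an embedded torus with trivial normal bundle, whose fundamental group maps trivially to $\pi$. A lift of this torus to the universal cover defines a class $a\in H_2(\widetilde W)=\pi_2(W)$ with $\lambda(a,a)=0$. Let $b$ be the union of the core of the second handle and a null-homotopy of $c_2$, pushed into the interior of $V-F$. It meets the torus once, so $\lambda(a,b)=1$ for a suitable orientation and base path. Since $V$ is contractible and $c_2$ is framed by $S_2$, the integer self-intersection of $b$ is zero. Hence $w_2(b)=0$.

Apply the sphere embedding theorem, and let $V'$ be the result of surgery on the sphere representing $a$. Because of the dual sphere, $\pi_1(V'-F)=\pi$ and $V'$ is simply connected. Also $H_2(V')=a^\perp/a=0$, so $V'$ is contractible.

The cover $X'$ of $V'$ is obtained from $X^+$ by surgery on the $p$ lifts $a_i$ of the sphere. These have geometric duals $b_i$, so $X'$ is simply connected. We have
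$$H_2(X^+)=H_2(X)\oplus\langle a_i\rangle\oplus\langle b_i\rangle,\qquad a_i\cdot a_j=0,\qquad a_i\cdot b_j=\delta_{ij}.$$
Furthermore $a_i\cdot H_2(X)=0$, because the lifted tori miss the interior of $X$. Therefore $H_2(X')=\langle a_i\rangle^\perp/\langle a_i\rangle$ is isometric to $H_2(X)$.
\end{proof}

We refer to a sequence of applications of Lemma~\ref{extend} as a {\it modification} of a filling. Surgery along curves in $\ker\rho$ was used to study dihedral covers of knots in~\cite{KrM}. Our task is to control its effect on $N$ and $M$ separately.

\subsection{Claspers of low degree}

\begin{prop}\label{low}
A filling of $(S^3,M)$ with $\mu(M)=0$ can be modified to a filling of $(S^3,M')$ with $M'\sim_pS^3$.
\end{prop}

\begin{proof}
Suppose we have a filling of $(N,M)$ with $N\sim_dS^3$ and $M\sim_dS^3$. By (C5), this holds at the start with $d=2$. We show how to increase $d$.

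Let $\Theta$ be a generator as in (C6). Its graph contains a cycle. So we can embed $\Theta$ in a two-color ball, away from $K$, in such a way that $\rho(\pi_1(\Theta))$ is any chosen cyclic subgroup of $D_p$. By (C1), $\Theta$ is equivalent to a tree of degree $d$ with small leaves, to which Lemma~\ref{extend} applies. The new boundary is $(N_\Theta,M_{f^{-1}(\Theta)})$, and both surgeries take place in balls.

If the subgroup has order two, then $f^{-1}(\Theta)$ consists of one copy of $\Theta$ and $n$ connected claspers of degree $2d$. If it has order $p$, then $f^{-1}(\Theta)$ is connected of degree $pd$. Components of degree greater than $d$ do not affect the $Y_{d+1}$-class. So the class of $(N,M)$ in $\mathcal{Y}_d\times\mathcal{Y}_d$ changes by
$$([\Theta],[\Theta])\qquad\text{or}\qquad([\Theta],0),$$
respectively. By (C6), every element of $\mathcal{Y}_d\times\mathcal{Y}_d$ is a sum of such pairs. Hence we can arrange that $N\sim_{d+1}S^3$ and $M\sim_{d+1}S^3$.

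By induction we reach $N\sim_pS^3$ and $M\sim_pS^3$. By (C4), a sequence of surgeries on trees of degree $p$ turns $N$ into $S^3$. At each stage, use Lemma~\ref{null} to isotope the tree in $N$ so that all its leaves are null-homotopic in $V-F$, and apply Lemma~\ref{extend}. The tree lifts to $p$ trees of degree $p$, so the $Y_p$-class of $M$ is preserved.
\end{proof}

\subsection{Surgery on a single sheet}
A tree of degree $p$ has $p+2$ leaves. Three of them are needed for Lemma~\ref{extend}. We use the other $p-1$ to cancel the $p-1$ unwanted lifts.

\begin{prop}\label{single}
Let $G\subset M$ be a tree of degree $p$. Any filling of $(S^3,M)$ can be modified to a filling of $(S^3,M_G)$.
\end{prop}

\begin{proof}
Set aside three leaves of $G$, two of them adjacent to the same node. Index the other leaves as $l_c$, for $c\in\Z/p-\{0\}$. By Lemma~\ref{realize}, after an isotopy of $G$ there are disjoint colored bands $\beta_c$ such that $l_c$ is the framed knot $\kappa_c(\beta_c)$.

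Let $\Delta_c\subset S^3$ be a thin disk which is perpendicular to $\beta_c$ and contains the core of $\beta_c$ in its interior. It meets $K$ transversely in two points of the same color. So $f^{-1}(\Delta_c)$ consists of one disk $\widetilde\Delta_c$ and $n$ annuli. The annuli have cores $\kappa_i(\beta_c)$, and they induce the same framings as the lifted band. Slide $l_c$ across its annulus, so that $f$ maps it homeomorphically onto a collar of $\partial\Delta_c$, with its edge attached from outside.

The rest of $G$ and the surfaces $f^{-1}(\Delta_c)$ are thin neighborhoods of graphs. By general position we may assume that the rest of $G$ misses these surfaces and $f^{-1}(K)$. By Lemma~\ref{null}, we may assume that the three leaves set aside are null-homotopic in $X-f^{-1}(F)$.

Label the sheets along the nodes and edges so that $G$ lies on sheet $0$. In the labeling along $\beta_c$, the disk $\widetilde\Delta_c$ lies on sheet $0$ and the attaching point of $l_c$ lies on sheet $\pm c$. The group $D_p$ preserves differences up to sign. So in the labeling along $G$, the disk $\widetilde\Delta_c$ lies on sheet $\pm c$. Applying $(*)$ to the edge which ends at $l_c$, if necessary, we arrange that it lies on sheet $c$. After a small perturbation, $f$ embeds $G$. All of these changes are isotopies of $G$ in $M$.

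The tree $G'=f(G)$ satisfies the hypotheses of Lemma~\ref{extend}. Its leaf $f(l_c)$ bounds $\Delta_c$, so $S^3_{G'}\cong S^3$ by (C2). Its preimage consists of $p$ disjoint trees $G_i$, $i\in\Z/p$, with $G_0=G$. For $c\neq0$, a leaf of $G_c$ is a boundary collar of $\widetilde\Delta_c$. These disks are pairwise disjoint and otherwise miss $f^{-1}(G')$. By (C2) we may delete each $G_c$ with $c\neq 0$, without affecting the other trees. Hence $M_{f^{-1}(G')}\cong M_G$.
\end{proof}

\subsection{Proofs of Theorem~\ref{main}(2) and Corollary~\ref{one}}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Recall that a closed oriented simply connected four-manifold is determined up to homeomorphism by its intersection form and Kirby--Siebenmann invariant~\cite{Fre,FQ}.

Suppose $r>p$. Proposition~\ref{form} gives a filling of $(S^3,M)$ with form $Q_Y$ and $\mu(M)=0$. Its branching set is oriented, has genus $g$, and has $m-1$ singular points. By Proposition~\ref{low} we may assume $M\sim_pS^3$. By (C4) and repeated use of Proposition~\ref{single}, we obtain a filling of $(S^3,S^3)$.

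Cone off the boundary. The base becomes a homotopy four-sphere, hence is homeomorphic to $S^4$. We obtain a singular dihedral cover $Y'\to S^4$ of type $(g,m)$, with $Y'$ simply connected and $Q_{Y'}\cong Q_Y$. By part (1) we have $\ks(Y')=0$, so $Y'\cong Y$.

It remains to treat $p=3$ and $r\leq3$. A unimodular form of rank at most three is diagonalizable or hyperbolic. So $Y$ is homeomorphic to $S^4$, to $S^2\times S^2$, or to a connected sum of copies of $\CP^2$ and $\overline{\CP}^2$. Theorem~\ref{smooth} applies to each of these.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{one}]
If $r=b_2(Y)$ is odd, apply Corollary~\ref{three} and Theorem~\ref{smooth} with $m=1$. Suppose $r\geq2$ is even, and start from the surface $F_0$ with $m=1$.

In the smooth case, follow the proof of Theorem~\ref{smooth}. Before the last 2-handle is attached, the boundary link is a knot. Choose the last band so that it does not respect orientations. The boundary is then again a knot, and we cone it off. This also covers the topological case when $r=2$.

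If $r\geq4$, follow the proof of Proposition~\ref{form}. Use the band joining the two components of $K_0$, then $(r-2)/2$ interlaced pairs, and finally a small half-twisted band as $\beta_r$. The boundary is a knot. The initial block of $\beta_r$ is $\pm1$, and its parity is corrected by Lemma~\ref{moves}(3) as before. The rest of that proof is unchanged, and modifications of a filling do not require $F$ to be orientable. The argument for $\ks(Y')=0$ does not use orientability of the branching set either, so we conclude as above.
\end{proof}

\end{document}
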